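\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lee}{\preccurlyeq}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumirr}{\sideset{}{'}\sum}

\begin{document}

\title{Low-lying zeros of cubic fields ordered by height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ run over the cubic fields defined by the polynomials $x^3+ax+b$, ordered by height. We prove the Katz--Sarnak conjecture for the one-level density of the zeros of $\zeta_F(s)/\zeta(s)$, unconditionally, for test functions whose Fourier transform is supported in $(-4/5,4/5)$. Square-root cancellation over the family would give $(-5/6,5/6)$. The proof rests on a large sieve inequality for Kloosterman sums to square moduli. Under the Generalized Riemann Hypothesis it follows that $\zeta_F(1/2)<0$ for at least $5/8$ of the family.
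\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} predicted that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. By the explicit formula, testing this prediction against a function $\phi$ requires cancellation in a sum over the family and over primes. The support of $\widehat\phi$ determines the size of these primes, and it is the usual measure of progress on the conjecture.

The simplest non-abelian Artin $L$-functions are the quotients $\zeta_F(s)/\zeta(s)$ attached to non-Galois cubic fields $F$. The expected symmetry is symplectic. For fields ordered by discriminant, Yang \cite{Ya} confirmed this when $\widehat\phi$ is supported in $(-1/50,1/50)$. The problem was taken up again in \cite{CK, CFLS}, and Shankar, S\"odergren and Templier \cite{SST2} reached $(-2/5,2/5)$. In \cite{SST1} the same authors treated monogenic fields ordered by the height of a defining polynomial, for test functions of small support.

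We order by height. Fix a smooth, compactly supported function $w\ge 0$ on $\R^2$ with integral $1$, and let $X$ be large. For $f(x)=x^3+ax+b\in\Z[x]$ put
\[
 w_f=w(a/A,\,b/B),\qquad A=X^{1/3},\quad B=X^{1/2}.
\]
This selects about $X^{5/6}$ polynomials, with discriminants $\Delta_f=-4a^3-27b^2\ll X$. If $f$ is irreducible, let $\zeta_f$ and $d_f$ be the zeta function and the discriminant of the field $\Q[x]/(f)$. Then $L(s,f)=\zeta_f(s)/\zeta(s)$ is entire, with conductor $|d_f|$ and root number $1$. Write its non-trivial zeros as $1/2+i\gamma$, where $\gamma$ may be complex. For an even Schwartz function $\phi$ with compactly supported Fourier transform let
\[
 D(f,\phi)=\sum_\gamma \phi\Big(\gamma\,\frac{\log X}{2\pi}\Big).
\]
A dash on a sum will restrict it to irreducible $f$.

\begin{thm}\label{thm1}
If $\widehat\phi$ is supported in $(-4/5,4/5)$, then
\[
 X^{-5/6}\sumirr_f w_f\,D(f,\phi)=\int_\R\phi(x)\Big(1-\frac{\sin 2\pi x}{2\pi x}\Big)dx+O\Big(\frac1{\log X}\Big).
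\]
\end{thm}

No hypothesis on the zeros of any $L$-function is used. Implied constants may depend on $\eps$ and on fixed test functions such as $w$ and $\phi$. Unlike \cite{SST1}, we do not require $\Z[x]/(f)$ to be a maximal order: each field is counted once for every polynomial that defines it.

The same pairs $(a,b)$ parametrize the elliptic curves $y^2=f(x)$, and the exponential sum that governs their low-lying zeros differs from our sum \eqref{defR} essentially by a Legendre symbol. For that family the sums over primes were estimated with support up to $5/9$ by Brumer \cite{Br}, $2/3$ by Heath-Brown \cite{HB2} and $7/10$ by Baier and Zhao \cite{BZ}. Young \cite{Yo} reached $7/9$ assuming the Riemann Hypothesis for Dirichlet $L$-functions. Our first two steps, Poisson summation in $a,b$ and additive reciprocity, are taken from these works. For cubic fields there is an additional difficulty: once the support exceeds $2/3$, the reducible polynomials would contribute more than the main term, so they have to be located in the dual sum and removed.

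Theorem \ref{thm1} follows from a mean value estimate. Let $\rho_f(p)$ be the number of roots of $f$ modulo $p$, and put
\[
 E(p)=\sumirr_f w_f\,(\rho_f(p)-1).
\]
We write $n\sim N$ for $N<n\le 2N$.

\begin{thm}\label{thm2}
For $1\le N\le X^{5/6}$ and $\eps>0$ we have
\[
 \sum_{p\sim N}|E(p)|^2\ll X^\eps\big(N^{1/2}X^{5/4}+N^{5/2}X^{-1/3}\big).
\]
\end{thm}

The proof converts $E(p)$ into a sum of Kloosterman sums $S(\cdot,\cdot\,;c^2)$ and then applies a twisted form (Proposition \ref{prop}) of the following inequality.

\begin{thm}\label{thm3}
Fix a smooth real function $V$ supported in $[1/2,2]$. Let $C,L,N\ge1$ and $|\beta_\ell|\le1$. Then
\begin{multline*}
 \sum_{n\sim N}\Big|\sum_c V\Big(\frac cC\Big)\sum_{\ell\le L}\beta_\ell\,\frac{S(n,\ell^3;c^2)}{c}\Big|^2\\
 \ll (CLN)^\eps\Big(NL(C+L)+N^{1/2}CL\Big(L^3+\frac{C^4}N\Big)+N^{1/2}C^2L^2\Big).
\end{multline*}
\end{thm}

As in Heath-Brown's quadratic large sieve \cite{HB1}, we open the square, apply Poisson summation in $n$, and use a reciprocity law to make the dual variable the modulus. After this step the two copies of $c$ interact only through their ratio. They can therefore be separated from $\ell$ by multiplicative characters, and the proof ends with two fourth moment estimates and Weil's bound.

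We fall short of the full Katz--Sarnak conjecture, which allows any support. We also do not reach $5/6$, which would follow from the square-root bound $E(p)\ll X^{5/12+\eps}$ for large $p$. The limit $4/5$ comes from the last term in Theorem \ref{thm3}. It is nevertheless enough to give, conditionally, non-vanishing for a majority of the family.

\begin{cor}\label{cor}
Assume the Riemann Hypothesis for the functions $L(s,f)$. Then
\[
 \liminf_{X\to\infty}X^{-5/6}\sumirr_{f:\ \zeta_f(1/2)<0}w_f\ \ge\ \frac58 .
\]
\end{cor}

\section{Cubic sums and Kloosterman sums}

We write $U\lee U'$ if $U\ll X^\eps U'$ for every $\eps>0$, and call a quantity negligible if it is $O(X^{-j})$ for every $j$. A star restricts a sum to invertible residue classes. A bar over an integer denotes its inverse to the relevant modulus.

The first lemma is an elementary counterpart, for square moduli, of an identity of Duke and Iwaniec \cite{DI}.

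\begin{lem}\label{cubic}
If $(c,6\alpha)=1$ and $\ell\in\Z$, then
\[
 \sumstar_{h\bmod c^2}e\Big(\frac{\alpha h^3+\ell h}{c^2}\Big)=S\big(1,-\overline{27\alpha}\,\ell^3;c^2\big).
\]
\end{lem}

\begin{proof}
Put $\beta=-\overline{27\alpha}\ell^3$. Replacing $h$ by $h+cy$ and averaging over $y$ restricts the left side to $3\alpha h^2+\ell\equiv0\pmod c$. In the same way $S(1,\beta;c^2)$ is restricted to $x^2\equiv\beta\pmod c$. So both sides vanish unless $(\ell,c)=1$. In that case the surviving summands depend only on the class modulo $c$, and each solution modulo $c$ lifts to a unique solution modulo $c^2$. The two sides are therefore
\[
 c\sum_{3\alpha h^2\equiv-\ell\ (c^2)}e\Big(\frac{2\cdot\overline3\,\ell h}{c^2}\Big)
 \qquad\text{and}\qquad
 c\sum_{x^2\equiv\beta\ (c^2)}e\Big(\frac{2x}{c^2}\Big),
\]
and $x=\overline3\ell h$ matches their terms.
\end{proof}

The next lemma is our reciprocity law. A bijection of this kind appears in Herman's work on Rankin--Selberg $L$-functions \cite{He}.

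\begin{lem}\label{recip}
Let $q_1,q_2\ge1$ and $m\ne0$ be integers, let $q_0=(q_1,q_2)$, and let $\Phi$ be a function on $(\R/\Z)^2$. The sum
\[
 \sumstar_{\substack{x_1\bmod q_1,\ x_2\bmod q_2\\ x_1q_2-x_2q_1\equiv m\ (q_1q_2)}}\Phi\Big(\frac{\overline{x_1}}{q_1},\frac{\overline{x_2}}{q_2}\Big)
\]
is empty unless $q_0\mid m$, in which case it equals
\[
 \sum_{\delta\mid q_0}\mu(\delta)\sumstar_{\substack{r\bmod m\\ rq_1/q_0\equiv q_2/q_0\ (\delta m/q_0)}}\Phi\Big(\frac{q_2/q_1-r}{m},\frac{\overline r-q_1/q_2}{m}\Big).
\]
\end{lem}

\begin{proof}
The first assertion is clear, so assume $q_0\mid m$. Choose representatives $y_j$ of $\overline{x_j}$ coprime to $q_1q_2$. Multiplication by $y_1y_2$ turns the congruence into the equivalent one
\begin{equation}\label{ycong}
 q_2y_2-q_1y_1\equiv my_1y_2\pmod{q_1q_2}.
\end{equation}
Define $r_1,r_2$ by
\begin{equation}\label{defr}
 q_1r_1=q_2-my_1,\qquad q_2r_2=q_1+my_2 .
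\end{equation}
Since $(r_1r_2-1)q_1q_2=m(q_2y_2-q_1y_1-my_1y_2)$, the congruence \eqref{ycong} holds if and only if $r_1,r_2$ are integers with $r_1r_2\equiv1\pmod m$. The classes $y_j\bmod q_j$ and $r_j\bmod m$ determine each other. Hence the pairs $(x_1,x_2)$ correspond to those units $r=r_1$ modulo $m$ with $rq_1\equiv q_2\pmod m$ for which the integers $y_j$ defined by \eqref{defr}, with $r_2=\overline r$, satisfy $(y_j,q_j)=1$.

By \eqref{defr}, a prime dividing $(y_j,q_j)$ divides $q_0$. Moreover $r_1y_2-y_1=q_2(r_1r_2-1)/m$ is a multiple of $q_0$. So the two coprimality conditions amount to $(y_1,q_0)=1$. We detect this with the M\"obius function and solve \eqref{defr} for $y_j/q_j$.
\end{proof}

For a character $\xi$ modulo $q$ let $\tau(\xi,m)=\sum_{n\bmod q}\xi(n)e(mn/q)$. Then
\begin{equation}\label{gauss}
 \sum_{\xi\bmod q}|\tau(\xi,m)|\le q^{3/2},\qquad |\tau(\xi,m)|^2\le q\,(m,q).
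\end{equation}
The first bound follows from $\sum_\xi|\tau(\xi,m)|^2=\varphi(q)^2$. The second follows from $\sum_{m\bmod q}|\tau(\xi,m)|^2=q\varphi(q)$, because $|\tau(\xi,m)|$ depends only on $(m,q)$. We also need an archimedean analogue.

\begin{lem}\label{mellin}
Let $U\in C_c^\infty(\R)$ and $t\in\R$. For $z>0$ we have
\[
 \int_\R U(x)|x|^{it}e(\pm zx)\,dx=z^{-1/2-it}\int_\R U_\pm(t,y)\,z^{-iy}\,dy,
\]
where $U_\pm(t,y)\ll_j(1+|y|)^{-j}$ for all $j$, uniformly in $t$. For $U$ with support in a fixed interval, the implied constant is bounded in terms of finitely many derivatives of $U$.
\end{lem}

\begin{proof}
For $x>0$, the function $x^{1/2}U(\pm x)$ is a Schwartz function of $\log x$, hence a rapidly convergent integral of the characters $x^{iy}$. Insert this, together with a factor $e^{-\delta x}$, and use
\[
 \int_0^\infty x^{s-1}e^{-\delta x}e(\pm zx)\,dx=\Gamma(s)(\delta\mp2\pi iz)^{-s},\qquad s=\tfrac12+i(y+t).
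\]
By Stirling's formula the right side is $O(z^{-1/2})$, uniformly in $\delta,y,t$. Now let $\delta\to0$.
\end{proof}

\section{A large sieve inequality for square moduli}\label{sec:sieve}

Let $q\ge1$ and $u\ne0$ be integers and let $C,L,N,T\ge1$. We assume that all these parameters are bounded by a fixed power of $X$, and put
\[
 Q=qT,\qquad P=\frac{Q^2C^4}{N}+|u|L^3 .
\]
Let $\Omega$ be the set of characters $\omega(n)=\xi(n)n^{it}$ with $\xi$ a character modulo $q$ and $|t|\le T$. We give $\Omega$ the product of counting measure and Lebesgue measure. The average over $\Omega$ below will absorb, in Section \ref{sec:nonzero}, the real place and the primes at which Lemma \ref{cubic} does not apply.

\begin{prop}\label{prop}
Let $V$ be as in Theorem \ref{thm3} and let $|y|\le T$. Let $\theta$ and $\beta_\ell$ be measurable functions on $\Omega$ with $\int_\Omega|\theta|^2\le1$ and $|\beta_\ell(\omega)|\le(\ell,q)^{1/2}$. Put
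\[
 \mathcal T(n)=\int_\Omega\theta(\omega)\,\omega(n)\sum_{(c,q)=1}\overline{\omega}(c)^4c^{iy}\,V\Big(\frac cC\Big)\sum_{\ell\le L}\beta_\ell(\omega)\frac{S(n\overline q^{\,2},u\ell^3;c^2)}{c}\,d\omega .
\]
Then
\[
 \sum_{n\sim N}|\mathcal T(n)|^2\lee NL(C+L)+(NQ)^{1/2}CLP+N^{1/2}QC^2L^2 .
\]
\end{prop}

To obtain Theorem \ref{thm3}, take $X=2CLN$, $q=u=1$, $y=0$ and $T=X^\eps$. Choose $\theta$ by Mellin inversion so that $\int\theta(t)v^{it}dt=1$ for $v\asymp N/C^4$, up to a negligible error.

\subsection{Poisson summation}

Put $F_\omega(\alpha)=\sum_{\ell\le L}\beta_\ell(\omega)e(u\ell^3\alpha)$, so that
\[
 \sum_{\ell\le L}\beta_\ell(\omega)S(n\overline q^{\,2},u\ell^3;c^2)=\sumstar_{x\bmod c^2}e\Big(\frac{n\overline q^{\,2}x}{c^2}\Big)F_\omega\Big(\frac{\overline x}{c^2}\Big).
\]
By the divisor bound, $\ell_1^3+\ell_2^3=\ell_3^3+\ell_4^3$ has $O(J^{2+\eps})$ solutions in positive integers $\ell_i\le J$. Sorting $\ell$ according to $v=(\ell,q)$, we find $\|F_\omega\|_4\lee\sum_{v\mid q}v^{1/2}(L/v)^{1/2}$. Thus
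\begin{equation}\label{hua}
 \int_0^1|F_\omega(\alpha)|^4\,d\alpha\lee L^2 .
\end{equation}

We majorize the condition $n\sim N$ by $W(n/N)$, with $W\ge0$ smooth and supported in $[1/2,3]$, and open the square. Denote the resulting variables by $\omega_j=\xi_j|\cdot|^{it_j}$, $c_j$, $x_j$ for $j=1,2$. Write $\xi=\xi_1\overline{\xi_2}$, $t=t_1-t_2$, $F_j=F_{\omega_j}$ and $D=c_1^2c_2^2$. By Poisson summation modulo $qD$, the sum over $n$ equals
\begin{equation}\label{poisson}
 \frac{N^{1+it}}{q}\,\xi(D)\sum_{\substack{m\in\Z\\ x_1c_2^2-x_2c_1^2\equiv qm\ (D)}}\tau(\xi,-m)\int_\R W(x)x^{it}e\Big(\frac{mNx}{qD}\Big)dx .
\end{equation}

The term $m=0$ vanishes unless $c_1=c_2$, $x_1=x_2$ and $\xi_1=\xi_2$, and its integral is $O((1+|t|)^{-2})$. It therefore contributes
\begin{equation}\label{diag}
\begin{split}
 &\ll N\sup_\omega\sum_{c\le2C}\frac1{c^2}\sum_{x\bmod c^2}\Big|F_\omega\Big(\frac x{c^2}\Big)\Big|^2\\
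 &\le N\sum_{\ell_1,\ell_2\le L}(\ell_1,q)^{1/2}(\ell_2,q)^{1/2}\sum_{\substack{c\le2C\\ c^2\mid u(\ell_1^3-\ell_2^3)}}1\ \lee\ NL(C+L).
\end{split}
\end{equation}

Integration by parts shows that the terms with $|m|>M:=X^\eps QC^4/N$ are negligible. For $0<|m|\le M$ we apply Lemma \ref{mellin} to the integral in \eqref{poisson}. This produces the factor $(qD/|m|N)^{1/2}$, in which $D^{1/2}$ cancels the denominator $c_1c_2$. By \eqref{gauss},
\[
 \int_\Omega\int_\Omega|\theta(\omega_1)\theta(\omega_2)\tau(\xi,-m)|\,d\omega_1d\omega_2\le2Tq^{3/2}.
\]
Up to a negligible error, the terms with $m\neq0$ therefore contribute
\begin{equation}\label{offdiag}
 \ll QN^{1/2}\sum_{0<|m|\le M}|m|^{-1/2}\sup|\mathcal B_m|,
\end{equation}
where
\[
 \mathcal B_m=\sum_{c_1,c_2}\eta_1(c_1)\overline{\eta_2(c_2)}\,V\Big(\frac{c_1}C\Big)V\Big(\frac{c_2}C\Big)
 \sumstar_{\substack{x_j\bmod c_j^2\\ x_1c_2^2-x_2c_1^2\equiv qm\ (D)}}F_1\Big(\frac{\overline{x_1}}{c_1^2}\Big)\overline{F_2\Big(\frac{\overline{x_2}}{c_2^2}\Big)} .
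\]
Here $\eta_j(c)$ is a character modulo $q$ multiplied by $c^{i\kappa_j}$ with $\kappa_j\lee T$. The supremum is over all such $\eta_j$ and all $\omega_j\in\Omega$.

\subsection{The off-diagonal terms}

\begin{lem}\label{Bm}
Let $0<|m|\le M$, and let $m^\flat$ be the product of the primes $p\nmid qu$ that divide $m$ exactly once. Then
\[
 \mathcal B_m\lee CLP^{1/2}+C^2L^2(m^\flat)^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $\m=qm$. Fix $W_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/16,16]$. For a character $\psi$ modulo $|\m|$ and $s\in\R$ define
\[
 \widehat\Phi(\psi,s)=\frac1{\varphi(|\m|)}\sumstar_{r\bmod\m}\psi(r)\int_0^\infty W_1(v)F_1\Big(\frac{v-r}{\m}\Big)\overline{F_2\Big(\frac{\overline r-1/v}{\m}\Big)}v^{is}\frac{dv}{2\pi v}.
\]
We need three facts about this transform. First, integration by parts shows that the range $|s|>S:=X^\eps(1+|u|L^3/|\m|)$ is negligible. Second, Parseval's identity, the inequality $|F_1F_2|^2\le|F_1|^4+|F_2|^4$ and \eqref{hua} give
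\begin{equation}\label{parseval}
 \sum_{\psi\bmod|\m|}\int_\R|\widehat\Phi(\psi,s)|^2ds\lee\int_0^1\big(|F_1(\alpha)|^4+|F_2(\alpha)|^4\big)d\alpha\lee L^2 .
\end{equation}
Third, on expanding $F_1$ and $F_2$ the sum over $r$ becomes
\[
 \sumstar_{r\bmod\m}\psi(r)\,e\big(-u(\ell_1^3r+\ell_2^3\overline r)/\m\big).
\]
This factors over the prime powers in $\m$. By Weil's bound the factor at a prime $p\mid m^\flat$ is at most $2p^{1/2}(\ell_1,p)^{1/2}$. Estimating the other factors trivially and summing over $\ell_1,\ell_2$, we obtain
\begin{equation}\label{weil}
 \widehat\Phi(\psi,s)\lee L^2(m^\flat)^{-1/2}.
\end{equation}

Now write $c_j=dc_j'$ with $(c_1',c_2')=1$, and apply Lemma \ref{recip} with $q_j=c_j^2$ and $\m$ in place of $m$. As $(d,q)=1$, only $d^2\mid m$ contributes. For $\delta\mid d$ the condition on $r$ is
\[
 rc_1'^2\equiv c_2'^2\pmod\n,\qquad \n=\delta|\m|/d^2 .
\]
Note that $q\mid\n\mid\m$. The condition forces $(c_1'c_2',\n)=1$, so it can be detected by characters $\psi$ modulo $\n$, which we also regard as characters modulo $|\m|$. We apply Mellin inversion in $v=c_2^2/c_1^2$, and remove the condition $(c_1',c_2')=1$ by M\"obius inversion with a variable $b$. Since $\varphi(|\m|)/\varphi(\n)\le d^2/\delta$, this gives
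\begin{equation}\label{Bsep}
 |\mathcal B_m|\le\sum_{d^2\mid m}\sum_{\delta\mid d}\frac{d^2}{\delta}\sum_{b\le2C/d}\ \sum_{\psi\bmod\n}\int_\R|\widehat\Phi(\psi,s)|\big(|A_1|^2+|A_2|^2\big)ds,
\end{equation}
where
\[
 A_j=\sum_c\eta_j(c)\psi(c)^2c^{2is}V(c/C'),\qquad C'=C/bd .
\]

Write $\eta_j(c)\psi(c)^2c^{2is}=\chi(c)c^{i\kappa}$, with $\chi$ a character modulo $\n$ and $\kappa=\kappa_j+2s$. Each $\chi$ arises from $\lee1$ characters $\psi$. Mellin inversion and a shift of contour give $A_j\ll A'+A''$, where
\[
 A'=\mathbf 1_{\chi\text{ principal}}\,\frac{C'}{1+|\kappa|},\qquad
 A''=C'^{1/2}\int_\R\frac{|L(\frac12+i(v-\kappa),\chi)|}{(1+|v|)^{10}}\,dv .
\]
By \eqref{weil}, the contribution of $A'$ to \eqref{Bsep} is
\[
 \lee\sum_{d,\delta,b}\frac{d^2}\delta\cdot\frac{C^2}{b^2d^2}\cdot\frac{L^2}{(m^\flat)^{1/2}}\lee\frac{C^2L^2}{(m^\flat)^{1/2}}.
\]
For $A''$ we use the fourth moment estimate
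\[
 \sum_{\chi\bmod\n}\int_{-U}^U|L(\tfrac12+iv,\chi)|^4dv\ll(\n U)^{1+\eps}\qquad(U\ge1),
\]
which follows from \cite[Theorem 10.1]{Mo} by summing over the conductors. We have $\n(T+S)\lee\delta P/d^2$, and hence
\[
 \sum_{\psi\bmod\n}\int_{|s|\le S}A''^4\,ds\lee C'^2\,\delta P/d^2 .
\]
By Cauchy--Schwarz and \eqref{parseval}, the contribution of $A''$ to \eqref{Bsep} is
\[
 \lee\sum_{d,\delta,b}\frac{d^2}\delta\cdot L\cdot\frac C{bd}\Big(\frac{\delta P}{d^2}\Big)^{1/2}\lee CLP^{1/2}.\qedhere
\]
\end{proof}

We insert Lemma \ref{Bm} into \eqref{offdiag}. Since $QM\lee P$, its first term contributes $\lee(NQ)^{1/2}CLP$. Its second term contributes $\lee N^{1/2}QC^2L^2$, because
\[
 \sum_{m\le M}(mm^\flat)^{-1/2}\le\prod_{p\le M}\Big(1+\frac2p+O(p^{-3/2})\Big)\prod_{p\mid qu}\big(1+O(p^{-1/2})\big)\lee1 .
\]
Together with \eqref{diag}, this proves Proposition \ref{prop}.

\section{The average number of roots}

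This section contains the proof of Theorem \ref{thm2}. Throughout, $p\sim N$ is prime, and $\varpi$ denotes an auxiliary prime. We put
\[
 H=N/A,\qquad K=N/B,\qquad J=NX^{-2/3},
\]
so that $J=K^2/H=H^2/N$ and $J^3=K^4/N$. The assumption $N\le X^{5/6}$ is equivalent to $J^2\le K$.

\subsection{The dual sum}

Let $\widehat w(x,y)=\iint w(\alpha,\beta)e(\alpha x+\beta y)\,d\alpha\,d\beta$. Detecting $p\mid f(x)$ with additive characters and applying Poisson summation in $a$ and $b$, we get
\[
 \sum_fw_f\rho_f(p)=\frac{AB}p\sum_{x\bmod p}\ \sum_{\substack{h,k\in\Z\\ h\equiv kx\ (p)}}\widehat w\Big(\frac{hA}p,\frac{kB}p\Big)e\Big(\frac{kx^3}p\Big).
\]
The terms with $p\mid k$ add up to $\sum_fw_f$. Hence
\begin{equation}\label{defR}
 \sum_fw_f(\rho_f(p)-1)=\frac{AB}pR(p),\qquad R(p)=\sum_{p\nmid k}\sum_h\widehat w\Big(\frac{hA}p,\frac{kB}p\Big)e\Big(\frac{h^3\overline k^2}p\Big).
\end{equation}
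A reducible $f$ with $w_f\ne0$ has an integer root $r\ll X^{1/6}$ and is determined by $r$ and $a$. So there are $O(B)$ of them. If $K\le1$, then trivially $R(p)\ll(1+H)K^2$, whence $E(p)\ll B$, and Theorem \ref{thm2} follows. We may therefore assume that $N>X^{1/2}$.

The terms of $R(p)$ with $|k|>KX^\eps$ are negligible, and the remaining $k\neq0$ are coprime to $p$. By additive reciprocity,
\[
 e\Big(\frac{h^3\overline k^2}p\Big)=e\Big(-\frac{h^3\overline p}{k^2}\Big)e\Big(\frac{h^3}{k^2p}\Big).
\]
The first factor is periodic in $h$ with mean value $G(\overline p,k^2)$, where
\[
 G(\alpha,q)=\frac1q\sum_{h\bmod q}e(\alpha h^3/q).
\]
We write $R(p)=R_0(p)+R_1(p)$, where the zero frequency $R_0(p)$ is obtained by replacing this factor by its mean and the sum over $h$ by an integral. Explicitly,
\begin{equation}\label{defR0}
\begin{split}
 R_0(p)&=\frac pA\sum_{1\le k\le KX^\eps}G(\overline p,k^2)\,\Psi\Big(\frac{kB}p\Big),\\
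 \Psi(y)&=\sum_\pm\int_\R\widehat w(x,\pm y)\,e(x^3/y^2)\,dx .
\end{split}
\end{equation}

\subsection{Reducible polynomials and the zero frequency}

The next two lemmas show that these have the same main term. Put
\[
 I=\iint w(\alpha,-\varrho^3-\alpha\varrho)\,d\alpha\,d\varrho .
\]

\begin{lem}\label{red}
We have
\[
 \sum_{p\sim N}\Big|\sum_{f\ \mathrm{reducible}}w_f(\rho_f(p)-1)-BI\Big|^2\lee NX^{2/3}+X^{4/3}.
\]
\end{lem}

\begin{proof}
There are $O(A)$ polynomials with $w_f\neq0$ and only rational roots. Any other reducible $f$ is uniquely of the form $(x-r)(x^2+rx+r^2+a)$, and $0\ne f'(r)\ll A$ is not divisible by $p$. Hence $\rho_f(p)-1=1+(\frac Dp)$ with $D=-3r^2-4a$. Poisson summation gives $\sum_{r,a}w(a/A,-(r^3+ar)/B)=BI+O(1)$. So the expression inside the absolute value equals
\[
 \sum_{0<|D|\ll A}c_D\Big(\frac Dp\Big)+O(A),\qquad c_D\ll X^{1/6},
\]
with $c_D$ independent of $p$. We extend the sum over $p$ to all odd $n\le2N$ and open the square. There are $\lee A$ pairs for which $D_1D_2$ is a square. For the other pairs the sum over $n$ is $\lee A$ by the P\'olya--Vinogradov inequality. The total is $\lee X^{1/3}(NA+A^3)+NA^2$.
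\end{proof}

\begin{lem}\label{zero}
We have
\[
 \sum_{p\sim N}\Big|\frac{AB}pR_0(p)-BI\Big|^2\lee NB^2K^{-1/2}=N^{1/2}X^{5/4}.
\]
\end{lem}

\begin{proof}
The third derivative test gives $\Psi(y)\ll y^{2/3}(1+y)^{-j}$ for $y>0$ and all $j$. The operators $y\partial_y$ and $-\frac23x\partial_x$ agree on $e(x^3/y^2)$. After an integration by parts, $y\Psi'(y)$ is therefore an integral of the same shape with another Schwartz function, and so on for higher derivatives. Thus the Mellin transform $\widetilde\Psi(s)$ is holomorphic and rapidly decaying in vertical strips in $\Re s>-2/3$. Substituting $x=\varrho y$ and using Fourier inversion, we find
\[
 \widetilde\Psi(0)=\int_\R\int_\R\widehat w(\varrho y,y)\,e(\varrho^3y)\,d\varrho\,dy=I .
\]
The integrals may be interchanged here because the inner one, truncated to any interval, is $O(|y|^{-1/3}(1+|y|)^{-2})$.

The function $\alpha\mapsto G(\alpha,k^2)$ on units is invariant under multiplication by cubes. Hence
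\[
 G(\alpha,k^2)=\sum_\chi G_k(\chi)\chi(\alpha),
\]
where $\chi$ runs over primitive characters with $\chi^3=1$, and $G_k(\chi)=0$ unless the conductor $r$ of $\chi$ divides $k^2$. Such a conductor is squarefree up to a factor $9$. For $\alpha$ coprime to the modulus we have the classical facts \cite[Chapter 4]{Va}
\begin{equation}\label{Gbounds}
 G(\alpha,\varpi^2)=\varpi^{-1}\ \ (\varpi\ne3),\qquad G(\alpha,\varpi^4)\ll\varpi^{-3/2},\qquad G(\alpha,\varpi^j)\ll\varpi^{-j/3}.
\end{equation}
Write $k=k_1k_2$, where $k_1$ is the product of the primes $\varpi\ne3$ dividing $k$ exactly once. By the Chinese Remainder Theorem, $G(\alpha,k^2)=k_1^{-1}G(\alpha\overline{k_1}^2,k_2^2)$, so that $G_k(\chi)=k_1^{-1}\chi(k_1)G_{k_2}(\chi)$. In particular, only conductors $r\le9k^{1/2}\le N^{1/2}$ occur in \eqref{defR0}. Moreover
\[
 Z_\chi(s):=\sum_{k\ge1}\frac{G_k(\chi)}{k^s}=\frac{L(1+s,\chi)}{L(2+2s,\chi^2)}\sum_{k_2}\frac{G_{k_2}(\chi)}{k_2^s}\prod_{\varpi\mid3k_2}\Big(1+\frac{\chi(\varpi)}{\varpi^{1+s}}\Big)^{-1}.
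\]
We have $|G_{k_2}(\chi)|\le\max_\alpha|G(\alpha,k_2^2)|$. By \eqref{Gbounds}, the last sum therefore converges absolutely in $\Re s\ge-1/4+\eps$ and is $O(r^{-1})$ there. The convexity bound for $L(1+s,\chi)$ then gives
\begin{equation}\label{Zbound}
 Z_\chi(s)\ll r^{-7/8}(1+|s|),\qquad\Re s=-1/4+\eps .
\end{equation}

Only the trivial character produces a pole in this half-plane. Its coefficient $G_k(1)$ is the mean of $G(\alpha,k^2)$ over the units, and is multiplicative in $k$. Evaluating the Ramanujan sums, we find for $j\ge1$ that
\[
 G_{\varpi^j}(1)=\frac{\varpi^{-\lceil2j/3\rceil}-\varpi^{-1-\lceil(2j-1)/3\rceil}}{1-\varpi^{-1}}
 =\begin{cases}0,&j\equiv2\pmod3,\\ \varpi^{-\lceil2j/3\rceil},&\text{otherwise.}\end{cases}
\]
Hence $Z_1(s)=\zeta(1+s)\zeta(2+3s)/\zeta(2+2s)$, which has residue $1$ at $s=0$.

For each $\chi$ with $r\le N^{1/2}$ we extend the sum over $k$ in \eqref{defR0} to infinity, apply Mellin inversion and shift the contour. Up to a negligible error,
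\[
 \frac ApR_0(p)-I=\frac1{2\pi i}\int_{(-1/4+\eps)}\widetilde\Psi(s)\Big(\frac pB\Big)^s\sum_{\chi:\ r\le N^{1/2}}Z_\chi(s)\overline\chi(p)\,ds .
\]
By the dual form of the multiplicative large sieve \cite[Theorem 7.13]{IK},
\[
 \sum_{n\le2N}\Big|\sum_{\chi:\ r\le N^{1/2}}Z_\chi(s)\overline\chi(n)\Big|^2\ll N\sum_\chi|Z_\chi(s)|^2 .
\]
There are $O(r^\eps)$ characters $\chi$ of conductor $r$, so \eqref{Zbound} bounds the right side by $O(N(1+|s|)^2)$. The lemma follows from Minkowski's inequality.
\end{proof}

\subsection{The non-zero frequencies}\label{sec:nonzero}

\begin{lem}\label{nonzero}
We have $\sum_{p\sim N}|R_1(p)|^2\lee NHK+N^{1/2}K^4$.
\end{lem}

\begin{proof}
The terms $(h,k)$ and $(-h,-k)$ are complex conjugates, so it suffices to treat $k>0$. Let $g=(h,k)$ and write
\[
 h=gh_1,\qquad k=gk_0c,\qquad k_0\mid(6g)^\infty,\quad(c,6g)=1,\quad(h_1,k_0c)=1 .
\]
Poisson summation in $h_1$ modulo $k_0^2c^2$ and the Chinese Remainder Theorem turn the sum over $h_1$ into
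\begin{equation}\label{dualell}
 \sum_{\ell\in\Z}\frac{\mathcal C_0}{k_0}\cdot\frac{\mathcal C_1}{c}\cdot\frac{\mathcal I}{k_0c},
\end{equation}
where
\[
 \mathcal C_0=\sumstar_{x\bmod k_0^2}e\Big(\frac{-g\overline pc^4x^3+\ell x}{k_0^2}\Big),\qquad
 \mathcal C_1=\sumstar_{x\bmod c^2}e\Big(\frac{-g\overline pk_0^4x^3+\ell x}{c^2}\Big),
\]
\[
 \mathcal I=\int_\R\widehat w\Big(\frac{gxA}p,\frac{gk_0cB}p\Big)e\Big(\frac{gx^3}{k_0^2c^2p}-\frac{\ell x}{k_0^2c^2}\Big)dx .
\]
Summed over $g\mid k$ and over $k$ of both signs, the terms $\ell=0$ give $R_0(p)$. So $R_1(p)$ consists of the terms $\ell\ne0$, up to a negligible error.

Fix $g$ and $k_0$. By a smooth dyadic partition of unity we insert a factor $V(c/C)$, where we may assume that $gk_0C\lee K$. Put
\[
 q=18gk_0^2,\qquad Y=k_0^2C^2\lee K^2/g^2 .
\]
The condition on $c$ is then $(c,q)=1$. We now bring each factor in \eqref{dualell} into the form required by Proposition \ref{prop}.

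\emph{The factor $\mathcal C_1$.} Since $12g/q^2=1/(27gk_0^4)$, Lemma \ref{cubic} gives
\begin{equation}\label{C1}
 \mathcal C_1=S(p\overline q^{\,2},12g\ell^3;c^2).
\end{equation}

\emph{The factor $\mathcal C_0$.} On the units modulo $k_0^2$ we expand $e(-gx/k_0^2)=\sum_\xi\theta_0(\xi)\overline\xi(x)$, where $\sum_\xi|\theta_0(\xi)|^2=1$. Then
\begin{equation}\label{C0}
 \frac{\mathcal C_0}{k_0}=\sum_{\xi\bmod k_0^2}\theta_0(\xi)\,\xi(p)\overline\xi(c)^4\,\frac{\tau(\overline\xi^3,\ell)}{k_0}.
\end{equation}
By \eqref{gauss} the last fraction is at most $(\ell,q)^{1/2}$ in absolute value. As $(pc,q)=1$, in the factor $\xi(p)\overline\xi(c)^4$ we may replace $\xi$ by the character it induces modulo $q$.

\emph{The integral $\mathcal I$.} Let $Z_0=\min(H/g,(YN/g)^{1/3})$. We split $\mathcal I$ smoothly into a central piece $|x|\ll Z=Z_0$ and dyadic pieces $\pm x\asymp Z\ge Z_0$. Only $Z\lee H/g$ matters. For each piece put $T=X^\eps(1+gZ^3/(YN))$. Then
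\begin{equation}\label{sizes}
 TY\lee\frac{K^2}{g^2}+\frac{H^3}{g^2N}\ll\frac{K^2}{g^2},\qquad
 \frac{TY}Z\lee\frac Y{Z_0}+\frac{H^2}{gN}\lee\frac Jg .
\end{equation}
Integration by parts shows that the terms with $|\ell|>X^\eps TY/Z$ are negligible. We split the others into ranges $L/2<\pm\ell\le L$ with $1\le L\lee J/g$.

Each piece has the form
\[
 \int_\R\mathcal V\Big(\frac xZ,\frac cC,\frac pN\Big)\,\mathcal E\;e\Big(-\frac{\ell x}{k_0^2c^2}\Big)dx,
\]
where $\mathcal V$ has bounded derivatives and is supported in a fixed compact subset of $\R\times(0,\infty)^2$. For a dyadic piece $\mathcal E=e(gx^3/(k_0^2c^2p))$. For the central piece this exponential does not oscillate; we include it in $\mathcal V$ and take $\mathcal E=1$. By Mellin inversion, on the support of $\mathcal V$ we have
\[
 \mathcal E=\int_\R\theta_1(t)\Big(\frac{c^2p}{|x|^3}\Big)^{it}dt\qquad\text{or}\qquad\mathcal E=\int_\R\theta_1(t)\Big(\frac p{c^4}\Big)^{it}dt
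\]
in the two cases respectively. Here $\int|\theta_1|^2\ll1$ by Parseval's identity, and the range $|t|>T$ is negligible. We also apply Mellin inversion to the last two variables of $\mathcal V$, and then Lemma \ref{mellin} to the integral over $x$, with $z=|\ell|Z/(k_0^2c^2)$. In both cases the piece of $\mathcal I/(k_0c)$ becomes, up to a negligible error,
\begin{equation}\label{arch}
 \Big(\frac ZL\Big)^{1/2}\int_{\R^3}c^{i(y_1+2y_3)}p^{iy_2}\int_{-T}^T\theta_1(t)\Big(\frac p{c^4}\Big)^{it}\,b(t,\mathbf y,\ell)\,dt\,d\mathbf y,
\end{equation}
where $b(t,\mathbf y,\ell)\ll_j(1+|\mathbf y|)^{-j}$ does not depend on $c$ or $p$.

We truncate to $|\mathbf y|\le X^\eps/3$ and take the integral over $\mathbf y$ outside by Minkowski's inequality. The factor $p^{iy_2}$ then has no effect. By \eqref{C1}, \eqref{C0} and \eqref{arch}, what remains is $(Z/L)^{1/2}$ times a sum $\mathcal T(p)$ as in Proposition \ref{prop}, with $u=\pm12g$ and $\theta$ a constant multiple of $\theta_0\theta_1$. By \eqref{sizes},
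\[
 QC^2=18gTY\lee K^2/g,\qquad P\lee J^3/g^2,\qquad C+L\lee K/g .
\]
So the sum over $p\sim N$ of the squared modulus of this part of $R_1(p)$ is
\begin{align*}
 &\lee Z\big(N(C+L)+N^{1/2}(QC^2)^{1/2}P+N^{1/2}QC^2L\big)\\
 &\lee g^{-2}\big(NHK+N^{1/2}HKJ^3+N^{1/2}HK^2J\big)\ \ll\ g^{-2}\big(NHK+N^{1/2}K^4\big).
\end{align*}
In the last step we used $J^2\le K$ and $HJ=K^2$. For each $g$ there are $\lee1$ choices of $k_0$, $C$, $Z$, $L$ and the signs. Summing over these and over $g\lee K$ by Minkowski's inequality proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{defR},
\[
 E(p)=\Big(\frac{AB}pR_0(p)-BI\Big)+\frac{AB}pR_1(p)-\Big(\sum_{f\ \mathrm{reducible}}w_f(\rho_f(p)-1)-BI\Big).
\]
Lemmas \ref{zero}, \ref{nonzero} and \ref{red} therefore give
\[
 \sum_{p\sim N}|E(p)|^2\lee N^{1/2}X^{5/4}+NX^{5/6}+N^{5/2}X^{-1/3}+NX^{2/3}+X^{4/3}.
\]
For $X^{1/2}<N\le X^{5/6}$ the first term dominates the second, fourth and fifth. \qed

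\section{Proofs of Theorem \ref{thm1} and the corollary}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\widehat\phi$ is supported in $[-\sigma,\sigma]$ with $\sigma<4/5$. Write $-L'/L(s,f)=\sum_n\Lambda(n)\lambda_f(n)n^{-s}$, so that $|\lambda_f(n)|\le2$. The explicit formula \cite[Theorem 5.12]{IK} gives
\begin{equation}\label{explicit}
\begin{split}
 D(f,\phi)={}&\widehat\phi(0)\frac{\log|d_f|}{\log X}\\
 &-\frac2{\log X}\sum_{j=1}^2\sum_p\frac{\lambda_f(p^j)\log p}{p^{j/2}}\,\widehat\phi\Big(\frac{j\log p}{\log X}\Big)+O\Big(\frac1{\log X}\Big).
\end{split}
\end{equation}
The irreducible $f$ have total weight $AB+O(B)$. We average the three terms in turn.

\emph{The conductor.} For $0<\eta\le1$ there are $O(AB\eta^{1/2}+A)$ polynomials with $w_f\ne0$ and $|\Delta_f|\le\eta X$. Hence $\log|\Delta_f|$ has mean $\log X+O(1)$. Write $\Delta_f=d_fi_f^2$, so that $\log i_f\le\sum_{n^2\mid\Delta_f}\Lambda(n)$.

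Let $n=p^j\le X^{1/3}$ and fix $a$. The condition $n^2\mid\Delta_f$ confines $b$ to at most two classes modulo $n^2$ if $p\nmid6a$, and to $O(1)$ classes modulo $n$ in any case. These $n$ therefore contribute
\[
 \ll\sum_{n=p^j\le X^{1/3}}\Lambda(n)\Big(A\Big(\frac B{n^2}+1\Big)+\Big(\frac Ap+1\Big)\frac Bn\Big)\ll AB
\]
to $\sum'w_f\log i_f$. If $\Delta_f=mn^2$ with $n>X^{1/3}$, then $0<|m|\ll X^{1/3}$ and $(9b)^2+3mn^2=-12a^3$. For given $m$ and $a\ne0$, this norm equation has $\lee1$ solutions with $b,n\ll X$. So only $\lee X^{2/3}$ polynomials have such a divisor. It follows that $\log|d_f|$ has mean $\log X+O(1)$, and the first term of \eqref{explicit} has mean $\widehat\phi(0)+O(1/\log X)$.

\emph{The primes.} If $p\nmid i_f$, then $\lambda_f(p)=\rho_f(p)-1$ by Dedekind's factorization theorem. If $p\mid i_f$, then $p\ll B$ and $p\mid\Delta_f$, which holds for $O(AB/p)$ polynomials. Thus $\sum'w_f\lambda_f(p)=E(p)+O(AB/p)$. By Cauchy--Schwarz on dyadic ranges and Theorem \ref{thm2},
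\[
 \sum_{p\le X^\sigma}\frac{\log p}{p^{1/2}}|E(p)|\lee X^{\sigma/4+5/8}+X^{5\sigma/4-1/6}.
\]
Both exponents are less than $5/6$, since $\sigma<4/5$. So the terms $j=1$ have mean $O(1/\log X)$.

\emph{The squares of primes.} Here $p\le X^{2/5}=B^{4/5}$. If $p\nmid6\Delta_f$, inspection of the three conjugacy classes of $S_3$ shows that
\[
 \lambda_f(p^2)=\rho_f(p)-\Big(\frac{\Delta_f}p\Big).
\]
For $p\nmid6a$, the right side has mean $1+O(1/p)$ as $b$ runs modulo $p$. By Poisson summation the weights $w_f$ are equidistributed over these classes, up to a negligible error. The polynomials that are reducible or satisfy $p\mid6a\Delta_f$ number $O(AB/p+B)$. Hence $\lambda_f(p^2)$ has mean $1+O(1/p+1/A)$. By Mertens' theorem, the terms $j=2$ have mean
\[
 -\int_0^\infty\widehat\phi(v)\,dv+O\Big(\frac1{\log X}\Big)=-\frac{\phi(0)}2+O\Big(\frac1{\log X}\Big).
\]

Altogether the mean of $D(f,\phi)$ is $\widehat\phi(0)-\phi(0)/2+O(1/\log X)$. Since $\widehat\phi$ is supported in $(-1,1)$, the main term equals the integral in the theorem.
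\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $\eps>0$, smoothing a Fej\'er kernel gives an admissible test function $\phi\ge0$ with $\phi(0)=1$ and $\widehat\phi(0)\le5/4+\eps$. By hypothesis all $\gamma$ are real, so $\operatorname{ord}_{s=1/2}L(s,f)\le D(f,\phi)$. Theorem \ref{thm1} shows that the mean order of vanishing is at most $3/4+\eps+o(1)$. This order is even, because the root number is $1$. Hence $L(1/2,f)=0$ for a proportion at most $3/8+\eps+o(1)$ of the family.

For the remaining $f$, the function $L(s,f)$ has no zero on $[1/2,\infty)$ and is positive for $s>1$, so $L(1/2,f)>0$. Since $\zeta(1/2)<0$, we conclude that $\zeta_f(1/2)<0$.
\end{proof}

\end{document}
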